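\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\lk}[2]{\langle #1\rangle_{#2}}
\newcommand{\ul}{\underline}

\begin{document}
\title{A short proof that unknotting number is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brittenham and Hermiller that
$u(7_1\#\overline{7_1})\leq 5<6=u(7_1)+u(\overline{7_1})$. The knots in the
unknotting sequence are written as closed 3-braids with rational exponents, and
the isotopies between them become arithmetic on lists of at most six numbers.
No computer, knot table or sequence of pictures is needed.
\end{abstract}

\maketitle

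\section{Introduction}\label{sec:intro}

The \emph{unknotting number} $u(K)$ of a knot $K$ in $S^3$ is the least number
of crossing changes that turn $K$ into the unknot, with isotopies allowed between
the changes. The summands of a connected sum can be unknotted one at a time, so
$u(K\#K')\leq u(K)+u(K')$. Whether anything can be gained by unknotting them
together is a question that goes back to Wendt \cite{wendt} and is
Problem 1.69(B) in Kirby's list \cite{kirby}. The expected answer was no.

\begin{conjecture}\label{conj:add}
All knots $K$ and $K'$ satisfy $u(K\#K')=u(K)+u(K')$.
\end{conjecture}

Scharlemann \cite{scha} proved this when both summands have unknotting number
one, but in 2025 Brittenham and Hermiller \cite{bh25} found a counterexample.
Their proof passes through the tabulated knots $K14a18636$, $K15n81556$ and
$K12n412$, in diagrams with up to 20 crossings. The identifications that it needs
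are made with SnapPy, and are also drawn as long sequences of isotopies. Wang and
Zhang \cite{wz} gave a direct verification, again by pictures. Counterexamples
with other summands have since been found by computer searches
\cite{bh26}, \cite{dhjm}, \cite{dkt1}, \cite{dkt2}.

The purpose of this paper is to prove the original theorem by a calculation
that can be checked by hand in a few minutes. We write $\overline{K}$ for the
mirror image of $K$.

\begin{theorem}[Brittenham--Hermiller]\label{thm:main}
Conjecture \ref{conj:add} is false. Specifically, the $(2,7)$-torus knot $K=7_1$
has $u(K)=u(\overline{K})=3$, while $u(K\#\overline{K})\leq 5$.
\end{theorem}

As in \cite{bh25}, one example gives infinitely many.

\begin{corollary}\label{cor:torus}
If $k,\ell\geq 3$, then
\[
u(T(2,2k+1)\#\overline{T(2,2\ell+1)})<u(T(2,2k+1))+u(T(2,2\ell+1)).
\]
\end{corollary}

The proof uses two kinds of isotopy. The first is the braid relation. The second
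comes from noticing that the checkerboard graph of a closed 3-braid with six
twist regions is a tetrahedron, so that the same diagram can be read as a closed
3-braid around any one of four vertices. This change of axis is used twice, and it
exposes a crossing change that is hard to see from the original axis. The only
results that we quote in the proof are Conway's classification of rational tangles
and Murasugi's signature bound. The unknotting sequence is a rewritten form of
the one discovered in \cite{bh25}; what is new here is its description and its
verification.

\medskip

Section \ref{sec:proof} contains the whole proof. Section \ref{sec:found}
explains how it was extracted from \cite{bh25} and where the moves have appeared
before. Section \ref{sec:road} raises two questions, and Section
\ref{sec:verify} offers an independent check on the arithmetic.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:torus}}\label{sec:proof}

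We begin with the summands. For the standard Seifert surface of $T(2,2k+1)$,
the symmetrized Seifert form is, up to sign, the Cartan matrix $A_{2k}$. This is
definite, so the signature is $\pm 2k$. Murasugi's inequality
$|\sigma(K)|\leq 2u(K)$ \cite{mu} then gives $u(T(2,2k+1))\geq k$, and changing
$k$ crossings of the standard diagram shows that equality holds. The same is true
of the mirror image. In particular $u(7_1)=u(\overline{7_1})=3$, and it remains to
unknot $L=7_1\#\overline{7_1}$ with five crossing changes.

\medskip

Write $x^*=-1/x$. By Conway's theorem (\cite{conway}; see \cite{kl} for proofs),
rational tangles $[x]$ are classified, up to isotopy fixing their endpoints, by
fractions $x\in\mathbb{Q}\cup\{\infty\}$, with the following properties.
\begin{itemize}
\item For an integer $n$, the tangle $[n]$ is a horizontal row of $n$
half-twists. Attaching it to the left or right of $[x]$ gives $[x+n]$.
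\item A quarter turn in the plane takes $[x]$ to $[x^*]$. For example, $[1/3]$
is a vertical column of three crossings $[1]$.
\item A half turn about the horizontal or vertical axis takes $[x]$ to itself.
\end{itemize}

We draw 3-braids from left to right, with standard generators $a$ (on the lower
two strands) and $b$ (on the upper two), and put $\Delta=aba=bab$. For
$x\in\mathbb{Q}$, let $a^x$ and $b^x$ denote the tangle $[x]$ placed on the lower
and upper two strands, respectively. For integers $x$ these are the usual powers.
Sliding a tangle through the half twist $\Delta$ turns it over and moves it to the
other pair of strands, so
\[
\Delta a^x=b^x\Delta\qquad\text{and}\qquad \Delta b^x=a^x\Delta .
\]
When $n+k$ is even, define the unoriented link
\[
\lk{x_1,\dots,x_n}{k}=\text{the closure of }\
a^{x_1}b^{x_2}a^{x_3}b^{x_4}\cdots\,\Delta^k ,
\]
where the $n$ letters before $\Delta^k$ alternate between $a$ and $b$.
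\emph{The list is read cyclically}, so $x_n$ and $x_1$ are neighbors. Indeed, if
we carry the first letter around the closure and past $\Delta^k$, then the letters
still alternate because $n+k$ is even, and conjugating by $\Delta$ makes the word
start with $a$ again.

We write $J=J'$ for isotopic links, and $J\to J'$ for links that differ by one
crossing change. The relation $\to$ is symmetric.

\begin{lemma}\label{lem:moves}
Let $\varepsilon=\pm1$, and in {\rm (T)} let all the $x_i$ be nonzero. Then
\begin{align}
\lk{\dots,x,\varepsilon,y,\dots}{k}
 &=\lk{\dots,x-\varepsilon,\,y-\varepsilon,\dots}{k+\varepsilon},\tag{B}\\
\lk{x_1,x_2,x_3,x_4,x_5,x_6}{0}
 &=\lk{x_2^*,x_1^*,x_3,x_5^*,x_4^*,x_6}{0},\tag{T}\\
\lk{\dots,x,y,\dots}{k}
 &\to\lk{\dots,x-2,\,y-2,\dots}{k+2},\tag{C}\\
\lk{\dots,3,\dots}{k}
 &\to\lk{\dots,\tfrac13,\dots}{k}.\tag{R}
\end{align}
\end{lemma}

\begin{proof}
(B) We may assume that $x$ is the first entry. Since
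$a^\varepsilon b^\varepsilon a^\varepsilon=\Delta^\varepsilon$,
\[
a^xb^\varepsilon a^y=a^{x-\varepsilon}\Delta^\varepsilon a^{y-\varepsilon}
=a^{x-\varepsilon}b^{y-\varepsilon}\Delta^\varepsilon .
\]
Pushing $\Delta^\varepsilon$ to the end of the word exchanges $a$ and $b$ in the
remaining letters, which restores the alternation.

(C) By (B), the two sides are $\lk{\dots,x-1,-1,y-1,\dots}{k+1}$ and
$\lk{\dots,x-1,1,y-1,\dots}{k+1}$. These differ in one crossing.

(R) Attach $[2]$ to $[-1/2]$. This is $[3/2]$, and changing one crossing of the
$[2]$ turns it into $[-1/2]$. After a quarter turn these tangles are $[-2/3]$ and
$[2]$, and after attaching $[1]$ they are $[1/3]$ and $[3]$.

(T) A graph in $S^2$ with edges labeled by fractions determines a link in the
usual way. Take the boundary of a thin neighborhood of the graph, view each edge
as vertical, and replace the two arcs beside an edge labeled $x$ by $[x]$. Since
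half turns preserve rational tangles, it does not matter which end of an edge is
up. For the same reason, reflecting the labeled graph does not change the link:
it amounts to turning the diagram over.

Draw $\lk{x_1,\dots,x_{2m}}{0}$ with the lowest strand innermost, and shade the
central region $O$ together with the regions between the upper two strands. The
tangles $a^{x_i}$ have shaded regions above and below them, and the tangles
$b^{x_i}$ have shaded regions to their left and right. So the link is given by a
\emph{wheel} with hub $O$ and rim vertices $V_1,V_3,\dots,V_{2m-1}$, in which the
spoke $OV_i$ is labeled $x_i$ and the rim edge $V_iV_{i+2}$ is labeled
$x_{i+1}^*$.

When $m=3$ this wheel is a tetrahedron, so it is also a wheel with hub $V_3$
(Figure \ref{fig:tetra}). The new spokes, to $V_1,O,V_5$, are labeled
$x_2^*,x_3,x_4^*$. The new rim edges $V_1O$, $OV_5$, $V_5V_1$ are labeled
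$x_1,x_5,x_6^*$. This is the wheel of the right side of (T).
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1pt,minimum size=6.5mm},
 e/.style={fill=white,inner sep=1.5pt},font=\small]
\node[v] (O) at (0,0) {$O$};
\node[v] (P) at (90:2.3) {$V_1$};
\node[v] (Q) at (210:2.3) {$V_3$};
\node[v] (R) at (330:2.3) {$V_5$};
\draw (O)--node[e]{$x_1$}(P);
\draw (O)--node[e]{$x_3$}(Q);
\draw (O)--node[e]{$x_5$}(R);
\draw (P)--node[e]{$x_2^*$}(Q);
\draw (Q)--node[e]{$x_4^*$}(R);
\draw (R)--node[e]{$x_6^*$}(P);
\begin{scope}[xshift=6.2cm]
\node[v] (Q2) at (0,0) {$V_3$};
\node[v] (P2) at (90:2.3) {$V_1$};
\node[v] (O2) at (210:2.3) {$O$};
\node[v] (R2) at (330:2.3) {$V_5$};
\draw (Q2)--node[e]{$x_2^*$}(P2);
\draw (Q2)--node[e]{$x_3$}(O2);
\draw (Q2)--node[e]{$x_4^*$}(R2);
\draw (P2)--node[e]{$x_1$}(O2);
\draw (O2)--node[e]{$x_5$}(R2);
\draw (R2)--node[e]{$x_6^*$}(P2);
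\end{scope}
\end{tikzpicture}
\caption{One labeled tetrahedron, read from two hubs}\label{fig:tetra}
\end{center}
\end{figure}

We can now write down the unknotting sequence. The knot $L$ is the closure of
$a^7b^{-7}$. The braid relation gives $aba^{-1}b^{-1}=b^{-1}a$, so $a^7b^{-7}$ is
conjugate to $aba^{-1}b^{-1}a^6b^{-6}$. This is the first line below, and each
later line follows from the one above it by the rule shown. At each use of (B),
the entry $\varepsilon$ is underlined in the longer of the two lists.
{\allowdisplaybreaks
\begin{align*}
L&=\lk{1,\,1,\,-1,\,-1,\,6,\,-6}{0}\\
&\to\lk{3,\,1,\,-1,\,-1,\,6,\,-4}{-2}&&\text{(C) backwards, entries 6 and 1}\\
&\to\lk{3,\,1,\,-1,\,-3,\,4,\,-4}{0}=:K_1&&\text{(C), entries 4 and 5}\\
&\to\lk{\tfrac13,\,1,\,-1,\,-3,\,4,\,-4}{0}=:K_2&&\text{(R)}\\[6pt]
&=\lk{\ul{-1},\,-3,\,-1,\,-\tfrac14,\,\tfrac13,\,-4}{0}&&\text{(T)}\\
&=\lk{-2,\,\ul{-1},\,-\tfrac14,\,\tfrac13,\,-3}{-1}&&\text{(B)}\\
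&=\lk{\ul{-1},\,\tfrac34,\,\tfrac13,\,-3}{-2}&&\text{(B)}\\
&=\lk{\tfrac74,\,\tfrac13,\,-2}{-3}&&\text{(B)}\\
&=\lk{\tfrac34,\,\ul{-1},\,-\tfrac23,\,-2}{-2}&&\text{(B)}\\
&=\lk{-\tfrac14,\,\ul{-1},\,-2,\,-\tfrac23,\,-2}{-1}&&\text{(B)}\\
&\to\lk{-\tfrac14,\,-3,\,-4,\,-\tfrac23,\,-2}{1}=:K_3&&\text{(C), entries 2 and 3}\\[6pt]
&=\lk{-\tfrac14,\,-3,\,-3,\,\ul{1},\,\tfrac13,\,-2}{0}&&\text{(B)}\\
&=\lk{\tfrac13,\,4,\,-3,\,-3,\,\ul{-1},\,-2}{0}&&\text{(T)}\\
&=\lk{\tfrac13,\,4,\,-3,\,-2,\,\ul{-1}}{-1}&&\text{(B)}\\
&=\lk{\tfrac43,\,4,\,-3,\,\ul{-1}}{-2}&&\text{(B)}\\
&=\lk{\tfrac73,\,4,\,-2}{-3}&&\text{(B)}\\
&\to\lk{\tfrac13,\,2,\,-2}{-1}&&\text{(C), entries 1 and 2}\\
&=\lk{\tfrac13,\,1,\,\ul{-1},\,-3}{0}=:U&&\text{(B)}.
\end{align*}}

The wheel of $U$ has only two spokes, labeled $1/3$ and $-1$. Their tangles
therefore form a single column through the hub, consisting of three crossings
$[1]$ and one crossing $[-1]$. A Reidemeister II move leaves two crossings $[1]$,
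which we may regard as two spokes labeled $1$. Hence $U=\lk{1,1,1,-3}{0}$. This is
the closure of $abab^{-3}=bab^{-2}$, which is conjugate to $ab^{-1}$, and so $U$
is the unknot.

The display contains five arrows. Therefore $u(L)\leq5$, and Theorem
\ref{thm:main} is proved. \hfill$\square$

\bigskip

For Corollary \ref{cor:torus}, change $k-3$ crossings in the standard diagram of
the first summand and $\ell-3$ in that of the second. The result is $L$, so the
sum has unknotting number at most $(k-3)+(\ell-3)+5<k+\ell$. \hfill$\square$

\section{How the proof was found}\label{sec:found}

Nothing in this section is needed for the proof. Brittenham and Hermiller start
from a 5-strand braid of length 20, and change two of its crossings to reach
$K14a18636$. The resulting braid can be destabilized twice, to the 3-braid
\[
a^{-2}b^{-2}a^2b^2a^5b^{-5}.
\]
This is conjugate to the braid that defines $K_1$. It also makes their first two
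crossing changes transparent, since deleting the syllables $a^{-2}$ and $b^2$
leaves a conjugate of $a^7b^{-7}$.

Their next knot, $K15n81556$, is given by two Dowker--Thistlethwaite codes with 15
crossings. When the crossings are grouped into rational tangles, these diagrams
become, up to mirror image,
\[
\lk{1,-2,4,-4,-\tfrac23,-1}{0}\qquad\text{and}\qquad
\lk{\tfrac32,\tfrac13,-1,1,\tfrac12,-1,3,-1}{0}.
\]
The isotopy between these two diagrams is the least evident step in \cite{bh25},
and it is the one that Wang and Zhang \cite{wz} supplied by a picture. Both lists
reduce under (B) and (T) to $\lk{\tfrac74,\tfrac13,-2}{-3}$, and the sequence in
Section \ref{sec:proof} came from routing the crossing changes through this short
list. In particular $K_1$, $K_2$ and $K_3$ are, up to mirror image, the knots of
the same names in \cite{bh25}.

The moves themselves are not new. Checkerboard graphs labeled by fractions are
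used by Goldman and Kauffman \cite{gk}. The diagram underlying (T) is Conway's
basic polyhedron $6^*$ \cite{conway}; it is the \emph{hexatangle} of
Armas-Sanabria and Eudave-Mu\~noz \cite{hexa}, who make use of its tetrahedral
symmetry. In the double branched cover, (B) is a blow-down on a chain link.
The idea of alternating blow-downs with symmetries of chain links appears in the
work of Martelli, Petronio and Roukema \cite{mpr} on exceptional Dehn fillings,
and in tangle form in the work of Baker, Doleshal and Hoffman \cite{bdh}.

\section{The road ahead}\label{sec:road}

The two summands play different roles in the calculation. If the entry $6$ in the
first line is replaced by $m+2$, for any nonzero integer $m$, then every step goes
through, with $m$ and $-1/m$ in place of $4$ and $-1/4$. Thus five crossing
changes take $T(2,m+3)\#\overline{7_1}$ to the closure of $ab^{m-3}ab^{-3}$, and the
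value $m=4$ is needed only to recognize the unknot at the very end. The entry
$-6$, on the other hand, is what allows the last two applications of (B) before
the final crossing change. Since the moves are purely arithmetic, it is natural to
look for other lists that behave in this way.

\begin{question}
Can (B), (T) and crossing changes within these lists unknot
$T(2,2k+1)\#\overline{T(2,2k+1)}$ with a saving that grows with $k$?
\end{question}

Our proof does not improve the bound $5$, and Scharlemann's theorem \cite{scha}
gives only $u(L)\geq2$. So we repeat a question from \cite{bh25}.

\begin{question}
Is $u(7_1\#\overline{7_1})$ equal to $5$?
\end{question}

\section{Verification by determinants}\label{sec:verify}

A reader who would like a second check on the arithmetic can compute
determinants. If $x_i$ has denominator $q_i>0$ in lowest terms, then the
determinant of $\lk{x_1,\dots,x_n}{k}$ is
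\[
q_1\cdots q_n\,\left|\,\operatorname{tr}\prod_{i=1}^n
\begin{pmatrix}x_i&-1\\1&0\end{pmatrix}-2(-1)^{(n+k)/2}\right| .
\]
This number must stay the same at every equality in Section \ref{sec:proof}.
For the six knots of the unknotting sequence its values are
\[
49,\quad 105,\quad 261,\quad 39,\quad 75,\quad 1 .
\]
For instance, for $\lk{x,y,z}{-3}$ the formula reads
$q_1q_2q_3\,|xyz-x-y-z-2|$, which gives $39$ for
$K_2=\lk{\tfrac74,\tfrac13,-2}{-3}$ and $75$ for $K_3=\lk{\tfrac73,4,-2}{-3}$.

\end{document}
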